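\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathsf K}
\newcommand{\m}{\bm m}
\newcommand{\bj}{\bm j}
\newcommand{\M}{\bm M}
\newcommand{\De}{\bm\Delta}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\bh}{\bm h}
\newcommand{\bp}{\bm p}
\newcommand{\be}{\bm e}
\newcommand{\ps}{\bm\psi}
\newcommand{\Ps}{\bm\Psi}
\newcommand{\bc}{\bm\chi}
\newcommand{\z}{\hat{\bm z}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\title{Spin Flow of a Fermi Liquid to All Orders\\ in an Electric Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Spin flow of a normal Fermi liquid along a channel between two reservoirs is considered on the basis of Leggett's equations with a spin-orbit gauge field. For antiparallel reservoirs Krotkov found, to first order in the electric field, a phase shift that grows with time. Here the problem is solved for any field and any angle between reservoir magnetizations of equal magnitude. All stationary flows are found. Those twisted by less than $\pi$ are proved to be stable at every value of the spin-rotation parameter, and this bound is sharp. The slow evolution of the reservoirs is integrated in quadratures, with an error estimate. The phase shift turns out to be bounded, and the response to the field is not always linear. At the threshold of the Castaing instability it goes as $E^{1/3}$. Above the threshold, in the limit of large reservoirs, reversing an arbitrarily weak field changes the magnetization by an amount of order unity.
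\end{abstract}

\section{Introduction}

Experiments with a large gradient of magnetization in polarized helium~\cite{Akimoto,Nunes} and in trapped gases~\cite{Niroomand} show that longitudinal spin diffusion can be unstable. The instability was predicted by Castaing~\cite{Castaing} from Leggett's equations~\cite{Leggett}. For a channel joining oppositely magnetized reservoirs it was studied by Ragan and Schwarz~\cite{Ragan}. Their results, which we quote from the account in Ref.~\cite{Krotkov}, rest on a stability analysis and on simulations: when the spin-rotation parameter $v$ exceeds $\pi/2$, the longitudinal flow gives way to a helix of half a turn. Later work on trapped gases used local dispersion relations~\cite{Kuklov} or numerical methods~\cite{Fuchs}.

Krotkov~\cite{Krotkov} included an electric field in Leggett's equations, following the SU(2) formulation of Mineev and Volovik~\cite{MV}, and applied the result to the same channel. If its length is $2L$ and $g$ is the gyromagnetic ratio, the field enters through
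\begin{equation}
\e=gEL/c ,
\end{equation}
which is about $10^{-4}$ for $^3$He at $E=3\cdot10^4$~V/cm and $L=1$~cm. In the longitudinal regime he obtained the phase shift
\begin{equation}
\delta\alpha=-2\e\,(e^{t/T}-1),\label{old}
\end{equation}
where $T$ is the relaxation time of the reservoirs. In the helical regime the shift was left as an integral to be evaluated numerically.

That calculation is of first order in $\e$, and explicit flows are given only for antiparallel reservoirs. Moreover, the helix about which it expands can be rotated freely, so that even a weak field may reorient it. We know of no treatment beyond first order, and of no proof of stability for arbitrary angles between the magnetizations.

Both are given here. The main step is an identity for small perturbations from which the large spin-rotation term drops out. It proves stability for all $v$ at once and retains the inertia of the spin current.

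The paper is arranged as follows. Section~2 removes the field from the equations, and Section~3 lists the stationary flows. Their stability is the subject of Section~4. Section~5 integrates the motion of the reservoirs, and Section~6 extracts the phase shift and the weak-field response. Section~7 collects the results and their limitations. The quasistationary approximation is justified in the Appendix.

\section{Gauge Invariance}

Let the channel $|y|<L$, of cross-section $A$, join two uniformly magnetized reservoirs of volume $V$ each. The magnetic field is uniform and directed along $\z$, and a static field $E\hat{\bm x}$ acts in the channel. As in Ref.~\cite{Krotkov}, we treat the flow as one-dimensional and discard the transverse component of the gauge field, which oscillates in the Larmor frame. In that frame Eqs.~(29), (30) of Ref.~\cite{Krotkov} become
\begin{equation}
\p_t\bm S+D_y\bm J=0,\qquad
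\p_t\bm J+\frac{w^2}{3}D_y\bm S+\kappa\bm S\times\bm J=-\frac{\bm J}{\tau_1},
\label{model}
\end{equation}
with $D_y=\p_y+(gE/c)\z\times$. Here $w$ is of the order of the Fermi velocity, $\kappa\neq0$ is the molecular-field constant, and $\tau_1$ is the relaxation time of the current. The reservoir magnetizations $\bm S_\pm=\bm S(\pm L)$ obey $V\p_t\bm S_\pm=\pm A\bm J(\pm L)$. All statements below concern this model.

In one dimension a spin-orbit field can be transferred to the boundary conditions by a rotation, a device familiar from mesoscopic physics~\cite{Meir}. Let $\R(\bm\theta)$ be the right-handed rotation through $|\bm\theta|$ about $\bm\theta$. With $D_0=w^2\tau_1/3$, $s=y/L$ and $\tau=D_0t/L^2$, put
\begin{equation}
\m=-\kappa\tau_1\R(\e s\z)\bm S,\qquad
\bj=-\frac{\kappa\tau_1L}{D_0}\R(\e s\z)\bm J .\label{gauge}
\end{equation}
Then
\begin{gather}
\p_\tau\m+\p_s\bj=0,\qquad \xi\,\p_\tau\bj+\p_s\m+\bj+\bj\times\m=0,\label{pde}\\
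\m(\pm1)=\m_\pm,\qquad \p_\tau\m_\pm=\pm\eta\,\bj(\pm1).\label{bc}
\end{gather}
The parameter $\xi=w^2\tau_1^2/3L^2$ is essentially the squared ratio of the mean free path to $L$. The parameter $\eta=LA/V$ sets the long time $T=L^2/D_0\eta$.

Pulses applied to initially equal magnetizations leave $|\bm S_+|=|\bm S_-|$. In this case we write $v=|\m_\pm|=|\kappa|\tau_1|\bm S_\pm|$. If $\beta_\pm$, $\varphi_\pm$ are the spherical angles of $\bm S_\pm$, the angle $\Phi$ between $\m_+$ and $\m_-$ is given by
\begin{equation}
\cos\Phi=\cos\beta_+\cos\beta_-+\sin\beta_+\sin\beta_-\cos(\varphi_+-\varphi_-+2\e).
\label{Phi}
\end{equation}
Thus $2\e$ is the Aharonov--Casher phase~\cite{AC} of the channel. The field spoils the antiparallel boundary condition, and we need the flow at arbitrary $\Phi$.

\section{Stationary Flow}

Hold the reservoirs fixed, $\eta=0$. The stationary solutions of~(\ref{pde}) are the helices~\cite{Krotkov}
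\begin{equation}
\bj=\mathrm{const},\qquad \m(s)=\R(-s\bj)\m_0-s\bj .\label{helix}
\end{equation}
We write $k=|\bj|$, so that $2k$ is the total twist, and $\rho=|\m_0|$. Split $\m_0$ into parts parallel and perpendicular to $\bj$. The boundary conditions then read
\begin{equation}
\begin{split}
\M&\equiv\tfrac12(\m_++\m_-)=\m_0^\parallel+\m_0^\perp\cos k,\\
\De&\equiv\tfrac12(\m_+-\m_-)=-\bj+\frac{\sin k}{k}\,\m_0\times\bj .
\end{split}\label{MD}
\end{equation}
If $\cos k\ne0$, the vector $\m_0$ can be eliminated:
\begin{equation}
\De=-\bj+\frac{\tan k}{k}\,\M\times\bj .\label{Dj}
\end{equation}
For given $k$ this is an invertible linear equation for $\bj$. The condition $|\bj|=k$ is then one scalar equation, whatever the end magnetizations.

By~(\ref{MD}), $|\m_+|^2-|\m_-|^2=4\M\cdot\De=-4\bj\cdot\m_0$. From now on the magnitudes are equal, so $\bj\perp\m_0$ and
\begin{equation}
v^2=k^2+\rho^2,\qquad \M=\m_0\cos k .\label{rho}
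\end{equation}
Since $M=v\cos(\Phi/2)$, we obtain the current--phase relation
\begin{equation}
\sqrt{v^2-k^2}\;|\cos k|=v\cos\frac\Phi2 .\label{cpr}
\end{equation}
For $M\ne0$ it is equivalent to
\begin{equation}
\Delta^2=k^2+M^2\tan^2k .\label{Dk}
\end{equation}
Conversely, take a root $k$, define $\bj$ by~(\ref{Dj}) and put $\m_0=\M/\cos k$. Then $\bj\perp\M$, Eq.~(\ref{Dk}) gives $|\bj|=k$, and~(\ref{MD}) holds. For $\Phi<\pi$ the flows therefore correspond one-to-one to the roots of~(\ref{cpr}).

The right side of~(\ref{Dk}) increases from $0$ to $\infty$ on $0\le k<\pi/2$. Hence \emph{for every $v$ and every $\Phi<\pi$ there is exactly one flow with $k<\pi/2$}. We call it the fundamental flow.

At $\Phi=\pi$ we recover the known solutions~\cite{Ragan,Krotkov}. One is the longitudinal flow $\rho=0$, $k=v$. The others are the helices with $k=\pi/2+\pi n<v$, in which $\m_0$ has an arbitrary direction perpendicular to $\De$. Any nonzero $\M$ removes this freedom, since it forces $\m_0$ to lie along $\pm\M$.

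\section{Stability}

Choose a right-handed basis with $\bj=k\be_3$ and $\m_0=\rho\be_1$, and let $\K$ denote the operator $\be_3\times$. Write the perturbations as
\[
\delta\m=\R(-s\bj)\,\ba(s)e^{\lambda\tau},\qquad
\delta\bj=-\R(-s\bj)\,\bb(s)e^{\lambda\tau}.
\]
In the twisted frame the unperturbed magnetization is $\rho\be_1-ks\be_3$. Linearization of~(\ref{pde}) gives
\begin{equation}
\lambda\ba=\bb'-k\K\bb,\qquad \ba'=(\Gamma+ks\K)\bb,\qquad \ba(\pm1)=0,
\label{lin}
\end{equation}
where $\Gamma=\nu-\rho\,\be_1\times$ and $\nu=1+\xi\lambda$. We use the notation $\sigma=\Re\lambda$, $\la\bm f,\bm g\ra=\int_{-1}^1\bm f^*\cdot\bm g\,ds$ and $\|\bm f\|^2=\la\bm f,\bm f\ra$. For any real antisymmetric matrix $\Omega$ the number $\bm f^*\cdot\Omega\bm f$ is purely imaginary.

\subsection{Twist Less than $\pi$}

Assume that
\begin{equation}
k\le\pi/2,\qquad 0\le\xi\le\max(1,\rho/2),\label{range}
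\end{equation}
and that~(\ref{lin}) has a nonzero solution with $\sigma\ge0$.

We test the equations with a primitive of the current. Let $\bh$ be the mean of $\bb$ over the channel, and write
\[
\bb=\bh+\ps',\qquad \ps(\pm1)=0 .
\]
Let $\bp$ be the mean of $\ps$, and let $\Ps$ be the primitive of $\ps$ with zero mean. Integrating the second equation~(\ref{lin}) over the channel gives $\Gamma\bh=k\K\bp$, that is,
\begin{equation}
\nu h_1=-kp_2,\qquad \nu h_2+\rho h_3=kp_1,\qquad \nu h_3=\rho h_2 .\label{mean}
\end{equation}
Since $\Re\bh^*\cdot\Gamma\bh=(1+\xi\sigma)|\bh|^2$, we have
\begin{equation}
(1+\xi\sigma)|\bh|\le k|\K\bp| .\label{hbound}
\end{equation}
In particular $\ps\ne0$, for otherwise $\bb$ and $\ba$ would vanish.

The product of $\ps$ with the first equation~(\ref{lin}) is
\begin{equation}
\lambda\la\ps,\ba\ra=-W+2(\Gamma\bh)^*\cdot\bh,\qquad
W=\|\ps'\|^2+k\la\ps,\K\ps'\ra .\label{first}
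\end{equation}
The quantity $W$ is real, as an integration by parts shows. The last equation~(\ref{mean}) eliminates $\rho$ from the remaining term:
\[
\bh^*\cdot\Gamma\bh=\nu H+\nu^*|h_3|^2,\qquad H=|h_1|^2+|h_2|^2 .
\]
Multiply~(\ref{first}) by $\lambda^*$ and take the real part, using $\Re\lambda\nu=\sigma+2\xi\sigma^2-\xi|\lambda|^2$ and $\Re\lambda\nu^*=\sigma+\xi|\lambda|^2$. The result is the identity
\begin{equation}
|\lambda|^2Q+\sigma\mathcal E=0,\label{id}
\end{equation}
in which
\begin{equation}
Q=\Re\la\ps,\ba\ra+2\xi\,(H-|h_3|^2),\qquad
\mathcal E=W-2|\bh|^2-4\xi\sigma H .
\end{equation}
We shall show that $\mathcal E\ge0$ and $Q>0$.

Consider $\mathcal E$ first. Expand $\ps$ in the eigenvectors of $\K$, whose eigenvalues are $\pm i$ and $0$. The last component contributes $\|\psi_3'\|^2$ to $W$ and nothing to $\K\bp$. Each of the other two has a Fourier series $u=\sum u_ne^{i\pi ns}$. It contributes $|u_0|^2$ to $|\K\bp|^2$ and
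\[
W_u=2\sum_{n\ne0}\pi n(\pi n\mp k)|u_n|^2\ge0
\]
to $W$. The condition $u(\pm1)=0$ gives $u_0=-\sum_{n\ne0}(-1)^nu_n$. By the Schwarz inequality,
\[
2k^2|u_0|^2\le W_u\sum_{n\ne0}\frac{k^2}{\pi n(\pi n\mp k)}
=W_u\sum_{n\ge1}\frac{2k^2}{\pi^2n^2-k^2}=(1-k\cot k)W_u .
\]
Thus $W>0$ and $2k^2|\K\bp|^2\le(1-k\cot k)W$. From~(\ref{hbound}) we have $2|\bh|^2+4\xi\sigma H\le2k^2|\K\bp|^2$, and so
\begin{equation}
\mathcal E\ge W\,k\cot k\ge0 .\label{Ebound}
\end{equation}

Now consider $Q$. Insert the second equation~(\ref{lin}) into $\la\ps,\ba\ra=-\la\Ps,\ba'\ra$ and integrate by parts:
\[
\la\ps,\ba\ra=\la\ps,\Gamma\ps\ra+k\la\Ps+s\ps,\K\ps\ra-k\la s\Ps,\K\bh\ra .
\]
The term with $\rho$ and the term $\la s\ps,\K\ps\ra$ are imaginary and do not enter $Q$. Put $\ps=\bp+\bc$ and $\Ps=s\bp+\bm X$. Then $\bm X'=\bc$, both $\bm X$ and $\bc$ have zero mean, and $\bm X(1)=\bm X(-1)$. Wirtinger's inequality gives $\|\bm X\|\le\|\bc\|/\pi$. Using $\int s\bm X\,ds=-\frac12\int(s^2-\frac13)\bc\,ds$ and $k\K\bp=\Gamma\bh$, we find
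\begin{multline}
\Re\la\ps,\ba\ra=(1+\xi\sigma)\left(2|\bp|^2+\|\bc\|^2+\tfrac23|\bh|^2\right)
+k\Re\la\bm X,\K\bc\ra\\
+k\Re\left\la\bc,\K\left[\tfrac12(s^2-\tfrac13)\bh-s\bp\right]\right\ra .
\end{multline}
The second term is at least $-\frac12\|\bc\|^2$. The function in square brackets has squared norm $\frac23|\bp|^2+\frac2{45}|\bh|^2$. Apply $xy\le\frac25x^2+\frac58y^2$ and $k^2<\frac52$. The last term is then at least $-\frac25\|\bc\|^2-\frac{25}{24}|\bp|^2-\frac5{72}|\bh|^2$. Consequently
\begin{equation}
\Re\la\ps,\ba\ra\ge\tfrac1{10}\|\bc\|^2+\tfrac{23}{24}|\bp|^2 .\label{Q1}
\end{equation}

It remains to bound the inertial part of $Q$. Put $d=\rho^2-|\nu|^2$. Solving~(\ref{mean}) gives
\[
|h_3|^2-|h_2|^2=\frac{k^2|p_1|^2\,d}{|\nu^2+\rho^2|^2}
=\frac{k^2|p_1|^2\,d}{d^2+4\rho^2(\Re\nu)^2} .
\]
Only $d>0$ matters. In that case $\rho^2\ge d+1$ and $\Re\nu\ge1$, so the denominator is at least $4\rho d$ and also at least $(d+2)^2\ge8d$. Under the condition~(\ref{range}),
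\[
2\xi(|h_3|^2-H)\le\frac{2\xi k^2|\bp|^2}{4\max(2,\rho)}\le\tfrac58|\bp|^2 .
\]
Together with~(\ref{Q1}) this yields
\begin{equation}
Q\ge\tfrac1{10}\|\bc\|^2+\tfrac13|\bp|^2\ge\tfrac1{10}\|\ps\|^2>0 .\label{Qbound}
\end{equation}

Equations~(\ref{id}), (\ref{Ebound}) and~(\ref{Qbound}) force $\lambda=0$. At $\lambda=0$ Eq.~(\ref{first}) says that $\mathcal E=0$, which by~(\ref{Ebound}) requires $k=\pi/2$. We have proved the following.

\emph{Let $|\m_+|=|\m_-|$ and $0\le\xi\le\max(1,\rho/2)$. For a flow with $k<\pi/2$, all eigenvalues have negative real part. For $k=\pi/2$ the only exception is $\lambda=0$.}

There is no restriction on $v$, so both the hydrodynamic and the collisionless regimes are included. In particular, for $\xi\le1$ the fundamental flow is stable at every angle and in every electric field.

\subsection{Twist Greater than $\pi$}

The bound $\pi/2$ cannot be raised. Let $\mathsf P=\operatorname{diag}(1,-1,-1)$. The differential equations~(\ref{lin}) are invariant under $\ba(s)\to-\mathsf P\ba(-s)$, $\bb(s)\to\mathsf P\bb(-s)$. Their symmetric and antisymmetric solutions have, respectively, the initial data
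\begin{align*}
\bb(0)&=x_1\be_1,&\ba(0)&=x_2\be_2+x_3\be_3,\\
\ba(0)&=x_1\be_1,&\bb(0)&=x_2\be_2+x_3\be_3 .
\end{align*}
Let $F_1(\lambda)$ and $F_2(\lambda)$ be the determinants of the two linear maps $\bm x\mapsto\ba(1)$. Their zeros are the eigenvalues. At $\lambda=0$ we have $\bb(s)=\R(ks\be_3)\bb(0)$, and one integration gives
\begin{equation}
F_1(0)=\cos k,\qquad F_2(0)=\cos k+\rho^2\,\frac{\sin k}{k}.\label{F0}
\end{equation}

The product of $\ba$ with the first equation~(\ref{lin}) gives
\[
\sigma\|\ba\|^2+(1+\xi\sigma)\|\bb\|^2\le k\|\ba\|\,\|\bb\|,
\]
so that $\sigma\le k^2/4$. Fix a real $\lambda>k^2/4$ and decrease $k$ and $\rho$ to zero. Neither determinant can vanish on the way. At $k=\rho=0$ the three components decouple, and both determinants are products of the positive factors $\cosh\sqrt{\lambda\nu}$ and $\sqrt{\nu/\lambda}\,\sinh\sqrt{\lambda\nu}$. Hence $F_{1,2}(\lambda)>0$ for $\lambda>k^2/4$.

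It follows that \emph{the flow has a positive eigenvalue whenever one of the numbers~(\ref{F0}) is negative}. This includes every flow with $\pi/2<k<3\pi/2$. Since $k<v$ when $M\ne0$, for $\Phi<\pi$ and $v\le3\pi/2$ all stationary flows other than the fundamental one are unstable.

Any fixed $k>\pi/2$ is also unstable for large enough $\rho$. Put $\lambda=\Lambda/\rho$, $\bm G=\rho\bb$ and $u=\rho a_1$. The equations are regular in $1/\rho$, and at $1/\rho=0$ they are
\begin{gather*}
u'=G_1-ksG_2,\qquad a_2'=G_3,\qquad a_3'=-G_2,\\
G_1'=-kG_2,\qquad G_2'=kG_1+\Lambda a_2,\qquad G_3'=\Lambda a_3 .
\end{gather*}
The difference $G_1-ka_3$ is constant, and $u(\pm1)=0$ makes it zero. What remains is $a_2''=\Lambda a_3$, $a_3''+k^2a_3=-\Lambda a_2$, with zero boundary values. Thus $\Lambda^2=q^2(k^2-q^2)$ with $q=\pi n/2$, $n\ge1$, which is the known instability of a ferromagnetic spiral~\cite{Lamacraft}. The positive root at $n=1$ is an isolated zero of the limiting determinant. By Rouch\'e's theorem a zero stays near it for large $\rho$.

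\subsection{The Soft Mode}

We shall need the eigenvalue that crosses zero at $k=\pi/2$. Take the test function
\[
\bm\phi=k^{-1}(\sin ks-s\sin k,\ \cos k-\cos ks,\ 0),
\]
which vanishes at the ends and satisfies $\bm\phi''-k\K\bm\phi'=\be_2\sin k$. Its product with the first equation~(\ref{lin}), simplified by~(\ref{mean}), is
\[
\lambda\la\bm\phi,\ba\ra=-2h_1\left(\cos k+\xi\lambda\,\frac{\sin k}{k}\right).
\]
By~(\ref{F0}) the zeros of $F_1$ near $\lambda=0$, $k=\pi/2$ form a smooth curve. At that point
\[
\bb=(\cos ks,\sin ks,0),\qquad
\ba=(s\cos ks,\ s\sin ks-1,\ \rho k^{-1}\cos ks),
\]
so $h_1=1/k$ and $\la\bm\phi,\ba\ra=4/k^4$. To first order in $\cos k$, for bounded $\rho$,
\begin{equation}
\lambda=-\frac{\pi^3\cos k}{16+2\pi^2\xi}.\label{soft}
\end{equation}
For the fundamental flow $\cos k=M/\rho$. The free rotation of the helix therefore acquires a damping rate proportional to $M$.

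\section{Finite Reservoirs}

Let $\eta$ be small and suppose that the channel follows the fundamental flow. Then~(\ref{bc}) gives
\begin{equation}
\M=\mathrm{const},\qquad T\,d\De/dt=\bj .\label{qs}
\end{equation}
Assume $M\ne0$. Since $\bj\perp\M$, the vector $\De$ stays perpendicular to $\M$, and the two magnitudes stay equal. Regard vectors perpendicular to $\M$ as complex numbers, with $i$ standing for $\hat{\M}\times$. Equations~(\ref{Dj}) and~(\ref{Dk}) give $\bj=-k(k+iM\tan k)\De/\Delta^2$. Thus $\De$ shrinks and turns about $\M$ through an angle $-B$, where
\begin{equation}
T\frac{d\Delta^2}{dt}=-2k^2,\qquad dB=-\frac{M\tan k}{k}\,\frac{d\Delta}{\Delta}.\label{DB}
\end{equation}
With $k$ as the independent variable and $k_0$ its initial value, Eq.~(\ref{Dk}) turns these into
\begin{align}
\frac tT&=\ln\frac{k_0}{k}+M^2\int_k^{k_0}\frac{\sin u\,du}{u^2\cos^3u},\label{time}\\
B&=M\int_k^{k_0}\frac{du}{u\cos^2u}
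+\arctan\frac{M\tan k}{k}-\arctan\frac{M\tan k_0}{k_0}.\label{B}
\end{align}
Equations~(\ref{Dk}), (\ref{time}) and~(\ref{B}) solve~(\ref{qs}) for all $t\ge0$ and contain no expansion in $\e$. The current decreases monotonically to zero, so the flow never leaves the stable range.

The stability proved in Sec.~4 makes this approximation a controlled one. The following statement is established in the Appendix.

\emph{Let $0<\xi\le1$. Fix initial reservoir magnetizations with $|\m_+|=|\m_-|$ and $M\ne0$, and a number $\theta>0$. There are positive constants $d_*$, $\eta_*$, $C$ with the following property. Suppose that $\eta\le\eta_*$, and that the initial $\m$, $\bj$ are continuous, match the reservoirs and differ from the fundamental flow by at most $d_*$. Then for $0\le t\le\theta T$ the solution of the full equations~(\ref{pde}), (\ref{bc}) satisfies}
\begin{equation}
|\m_\pm(t)-\M\mp\De(t)|\le C\eta ,\label{error}
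\end{equation}
\emph{with the initial $\M$ and with $\De(t)$ given by~(\ref{Dk}), (\ref{time}), (\ref{B}).}

The constants depend on $M$. Equation~(\ref{soft}) indicates that near the degenerate helix one needs at least $\eta\ll M/\rho$.

\section{Phase Shift}

We now take up the experiment of Ref.~\cite{Krotkov}. At $t=0$, when the field is applied, the reservoirs are antiparallel:
\[
-\kappa\tau_1\bm S_\pm=\pm v(\sin\beta,0,\cos\beta),\qquad 0<\beta<\pi .
\]
For $0<|\e|<\pi/2$ the rotation~(\ref{gauge}) gives
\begin{equation}
\M=v\sin\beta\sin\e\;\hat{\bm y},\qquad
\De(0)=v(\sin\beta\cos\e,\,0,\,\cos\beta).\label{init}
\end{equation}
The channel is taken to be in the fundamental flow. The formulas below refer to the limit $\eta\to0$ at fixed $\e$.

\subsection{In an Arbitrary Field}

The vector $\De$ stays in the $xz$ plane. If $\beta_0$ is its initial polar angle, then
\begin{equation}
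\De=\Delta\,(\sin\beta_t,0,\cos\beta_t),\qquad \beta_t=\beta_0-B\sgn\e .\label{betat}
\end{equation}
Define $\delta\alpha$ as the azimuth of $-\bm S_-$ minus that of $\bm S_+$. After undoing~(\ref{gauge}), the transverse parts of these two vectors are, up to a common real factor, $e^{i\e}(\Delta_x-iM_y)$ and $e^{-i\e}(\Delta_x+iM_y)$. Hence
\begin{equation}
\delta\alpha(t)=2\e-2\arg\left[\Delta(t)\sin\beta_t+iv\sin\beta\sin\e\right].\label{shift}
\end{equation}
This is the phase shift to all orders in the field and for every $v$.

The imaginary part in~(\ref{shift}) is constant, so $|\delta\alpha-2\e|<2\pi$ at all times. As $t\to\infty$,
\begin{equation}
\delta\alpha\to2\e-\pi\sgn\e,\qquad
\frac{|\bm S_\pm(t)|}{|\bm S_\pm(0)|}\to\sin\beta\,|\sin\e| .
\end{equation}
The growth found in~(\ref{old}) therefore saturates. The reservoirs retain a transverse magnetization whose relative size does not depend on the Fermi-liquid parameters.

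\subsection{In a Weak Field}

At the initial moment, Eqs.~(\ref{rho}) give $\rho\cos\sqrt{v^2-\rho^2}=M$ for the magnetization at the center of the channel. At $v=\pi/2$ the cosine is $\rho^2/\pi+O(\rho^4)$. As $\e\to0$ we thus have
\begin{equation}
\frac{\rho}{v}\simeq
\begin{cases}
|\e|\sin\beta/\cos v,& v<\pi/2,\\[2pt]
(4|\e|\sin\beta/\pi)^{1/3},& v=\pi/2,\\[2pt]
\sqrt{1-\pi^2/4v^2},& v>\pi/2,
\end{cases}\label{three}
\end{equation}
and $\m_0$ points along $\hat{\bm y}\sgn\e$ in all three cases. The field acts on the Castaing transition as an ordering field acts on a mean-field critical point. At the threshold, $\e=10^{-4}$ and $\beta=\pi/2$ give $\rho/v\approx0.05$.

Above the threshold the helix of Ref.~\cite{Krotkov} has $\m_0$ along $\pm\hat{\bm y}$. For one polarity of the field it is close to the fundamental flow. For the other it is close to the root of~(\ref{cpr}) just above $\pi/2$, which is unstable by Sec.~4.2. The stable flow then has the opposite $\m_0$, and an expansion about the zero-field helix cannot reach it.

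This affects the reservoirs. As $M\to0$, the root of~(\ref{Dk}) tends to $\min(\Delta,\pi/2)$, uniformly for bounded $\Delta$. For $v>\pi/2$, Eqs.~(\ref{DB}) with $M\tan k=\sqrt{\Delta^2-k^2}$ give in the limit
\begin{equation}
\Delta^2=v^2-\frac{\pi^2t}{2T},\qquad
B=(\tan\vartheta_0-\vartheta_0)-(\tan\vartheta-\vartheta),\qquad
\cos\vartheta=\frac{\pi}{2\Delta}.\label{limit}
\end{equation}
This holds until $\Delta=\pi/2$. Afterwards $B$ is constant and $\Delta$ decays as $e^{-t/T}$. These are the zero-field laws of Ref.~\cite{Krotkov}, but by~(\ref{betat}) the \emph{sense} of the rotation is now fixed by the sign of $E$. For the longitudinal magnetization $m_{+z}=\Delta\cos\beta_t$ we obtain
\begin{equation}
\lim_{\e\to+0}m_{+z}-\lim_{\e\to-0}m_{+z}=2\Delta\sin\beta\sin B .\label{jump}
\end{equation}
\emph{Above the threshold the quasistationary response is discontinuous at $E=0$.}

For example, take $v=\pi$ and $\beta=\pi/2$, for which the fundamental flow is the only stable stationary one. At $t=3T/2$ we have $\Delta=v/2$ and $B=\sqrt3-\pi/3$. The jump~(\ref{jump}) is then $0.63$ of the initial magnetization.

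As long as $0<\beta\mp B<\pi$, the phase shift~(\ref{shift}) is, to leading order,
\begin{equation}
\delta\alpha\simeq2\e\left[1-\frac{v\sin\beta}{\Delta\sin(\beta\mp B)}\right],\qquad \pm=\sgn\e .
\label{weak}
\end{equation}
For $v\le\pi/2$ we have $B=0$ and $\Delta=ve^{-t/T}$, which reproduces~(\ref{old}). For $v>\pi/2$, Eqs.~(\ref{limit}) and~(\ref{weak}) give the shift in elementary functions. At short times it is
\[
\delta\alpha\simeq-2\e\,\frac tT\,\cos\vartheta_0\,\frac{\sin(\beta\pm\vartheta_0)}{\sin\beta}.
\]
The lower sign agrees with the integral in Eq.~(49) of Ref.~\cite{Krotkov}, while the upper sign describes the reoriented helix. If $\beta\mp B$ crosses a multiple of $\pi$ during the helical stage, Eq.~(\ref{weak}) fails. The exact formula~(\ref{shift}) then shows a phase slip of $2\pi$ within a time of order $|\e|T$.

\section{Conclusion}

For reservoir magnetizations of equal magnitude, the stationary flows in an arbitrary electric field are given by the current--phase relation~(\ref{cpr}). Unless the gauge-rotated magnetizations are exactly antiparallel, one and only one flow has twist less than $\pi$. Under the condition~(\ref{range}) it is stable for every value of the spin-rotation parameter. The reservoirs follow~(\ref{time}) and~(\ref{B}) up to the error~(\ref{error}), and the first-order phase shift is replaced by~(\ref{shift}). At and above the Castaing threshold the field produces the effects~(\ref{three}) and~(\ref{jump}), which are parametrically larger than the Aharonov--Casher phase.

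Several questions are not settled here. Flows with $k\ge3\pi/2$ are proved unstable only when~(\ref{F0}) decides the matter or $\rho$ is large, and we have not determined the basin of attraction of the fundamental flow. The discontinuity~(\ref{jump}) is obtained by letting $\eta\to0$ before $\e\to0$; the range $\eta\gtrsim|\e|$ is not covered. Finally, an initial misalignment of the reservoirs adds to $\M$. An observation of~(\ref{jump}) would require it to be smaller than $|\e|\sin\beta$, with similar control of the magnetic-field gradients and dipolar fields that~(\ref{model}) omits.

\section*{Appendix}

Here we prove~(\ref{error}) by the usual separation of fast and slow motions. Write $r=(\m_+,\m_-)$, and let $\mathcal C$ be the compact arc traced by the solution of~(\ref{qs}) for $0\le t\le\theta T$. On $\mathcal C$ zero is not an eigenvalue of~(\ref{lin}). This means that the map $(\m_0,\bj)\mapsto r$ defined by~(\ref{helix}) has an invertible derivative. The fundamental flow therefore extends to a smooth family $Z(r)$ of stationary solutions in a neighborhood of $\mathcal C$, including unequal magnitudes.

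We first pass from eigenvalues to decay in time; the method is that of Ref.~\cite{Neves}. Let $U_r(\tau)$ be the evolution operator of~(\ref{pde}) linearized about $Z(r)$. It acts on continuous perturbations with $\delta\m(\pm1)=0$. The variables $\bm u_\pm=\delta\m\pm\sqrt\xi\,\delta\bj$ obey
\[
\mathcal D_\pm\bm u_\pm=\Bigl(-\frac1{2\xi}+\Omega_\pm\Bigr)\bm u_\pm+N_\pm\bm u_\mp,
\qquad \mathcal D_\pm=\p_\tau\pm\xi^{-1/2}\p_s,
\]
with $\bm u_++\bm u_-=0$ at the ends. The matrices $\Omega_\pm(s)$ and $N_\pm(s)$ are smooth, and $\Omega_\pm$ are antisymmetric. As the norm we take the maximum of $|\bm u_+|$ and $|\bm u_-|$ over the channel. Omitting $N_\pm$ gives an evolution $U_r^0(\tau)$ of norm at most $e^{-\tau/2\xi}$.

By Duhamel's formula, the value of $U_r(1)-U_r^0(1)$ at a point $s$ is a finite sum of integrals over the straight pieces of a reflected characteristic. On a piece of direction $\mathcal D_\pm$ the integrand is a smooth matrix times $\bm u_\mp$. Differentiation with respect to $s$ produces bounded terms and the derivative
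\[
\p_s\bm u_\mp=\tfrac12\sqrt\xi\,(\mathcal D_+-\mathcal D_-)\bm u_\mp .
\]
Here $\mathcal D_\mp\bm u_\mp$ is bounded by the equation. The term $\mathcal D_\pm\bm u_\mp$ is a derivative along the path and is removed by integration by parts. The difference thus maps the unit ball into a bounded set of uniformly Lipschitz functions, and is compact.

Outside the disk of radius $e^{-1/2\xi}$ the spectrum of $U_r(1)$ therefore consists of isolated eigenvalues $e^\lambda$, where $\lambda$ is an eigenvalue of~(\ref{lin}). By Sec.~4.1 the spectral radius is less than one for $r\in\mathcal C$. Hence $\|U_r(n)\|<\frac12$ for some integer $n$. This persists for nearby $r$, because $U_r(n)$ is continuous in norm by Gronwall's inequality. Cover $\mathcal C$ by finitely many such neighborhoods and let $\tau_*$ be twice the product of their integers. Then $\|U_r(\tau_*)\|\le\frac14$ throughout a neighborhood of $\mathcal C$.

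Now divide the time into steps of length $\tau_*$. Let $r_n=r(n\tau_*)$, and let $d_n$ be the distance of the state of the channel from $Z(r_n)$ at the time $n\tau_*$. During a step, the deviation from $Z(r_n)$ obeys the linearized equations with the quadratic source $\delta\bj\times\delta\m$. Its boundary values $\delta\m(\pm1)$ start from zero and remain $O(\eta)$ while $\bj$ is bounded.

For small $d_n$ and $\eta$, integration along characteristics and Gronwall's inequality show that the solution exists throughout the step. The deviation is $O(d_n+\eta)$ and differs from its linear evolution by $O(d_n^2+\eta)$. Since also $Z(r_{n+1})-Z(r_n)=O(\eta)$,
\[
d_{n+1}\le\tfrac14d_n+C_1(d_n^2+\eta).
\]
For small $d_*$ and $\eta_*$ it follows by induction that $d_n\le2^{-n}d_0+2C_1\eta$, as long as $r$ stays in the neighborhood. At $\eta=0$ this is the nonlinear exponential stability of the fundamental flow.

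On the $n$th step the reservoirs thus obey~(\ref{qs}), with the current of $Z(r)$ and an error $O(2^{-n}d_0+\eta)$ in that current. Each step lasts $\eta\tau_*$ in the slow time $t/T$, and there are $O(1/\eta)$ steps. The integrated error is therefore $O(\eta)$. Gronwall's inequality in the slow time gives~(\ref{error}), and for small $\eta$ this bound also keeps $r$ in the neighborhood up to $t=\theta T$.

\begin{thebibliography}{99}
\bibitem{Akimoto} H. Akimoto et al., J. Low Temp. Phys. \textbf{82}, 295 (1991).
\bibitem{Nunes} G. Nunes, Jr., C. Jin, D. L. Hawthorne, A. M. Putnam and D. M. Lee, Phys. Rev. B \textbf{46}, 9082 (1992).
\bibitem{Niroomand} D. Niroomand, S. D. Graham and J. M. McGuirk, arXiv:1501.03866.
\bibitem{Castaing} B. Castaing, Physica \textbf{126B}, 212 (1984).
\bibitem{Leggett} A. J. Leggett, J. Phys. C \textbf{3}, 448 (1970).
\bibitem{Ragan} R. J. Ragan and D. M. Schwarz, \emph{Castaing instabilities in longitudinal spin-diffusion experiments}, J. Low Temp. Phys. \textbf{109} (1997).
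\bibitem{Krotkov} P. L. Krotkov, \emph{Spin Dynamics of a Fermi Liquid in an Electric Field}, arXiv:cond-mat/9908091.
\bibitem{Kuklov} A. Kuklov and A. E. Meyerovich, arXiv:cond-mat/0202072.
\bibitem{Fuchs} J. N. Fuchs, O. Pr\'evot\'e and D. M. Gangardt, arXiv:cond-mat/0209506; R.~J.~Ragan et al., arXiv:cond-mat/0502211.
\bibitem{MV} V. P. Mineev and G. E. Volovik, J. Low Temp. Phys. \textbf{89}, 823 (1992).
\bibitem{Meir} Y. Meir, Y. Gefen and O. Entin-Wohlman, Phys. Rev. Lett. \textbf{63}, 798 (1989).
\bibitem{AC} Y. Aharonov and A. Casher, Phys. Rev. Lett. \textbf{53}, 319 (1984).
\bibitem{Lamacraft} A. Lamacraft, arXiv:0710.1848.
\bibitem{Neves} A. F. Neves, H. de S. Ribeiro and O. Lopes, J. Funct. Anal. \textbf{67}, 320 (1986).
\end{thebibliography}
\end{document}
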